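\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
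\newcommand{\bP}{\mathbf{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ep}{\epsilon}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\Hgr}{\mathfrak{H}^{\mathrm{gr}}_\nu}
\newcommand{\Hrat}{\mathfrak{H}^{\mathrm{rat}}_\nu}
\newcommand{\Ltriv}{\mathfrak{L}_\nu(\mathrm{triv})}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\upH}{\mathrm{H}}
\newcommand{\crs}{\frc(F)^{\mathrm{rs}}_\nu}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\tw}[2]{{}^{#1}\!{#2}}

\begin{document}

\title[A local proof of the Oblomkov--Yun theorem]{A local proof of the Oblomkov--Yun theorem on rational Cherednik algebras}
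\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oblomkov and Yun filtered the equivariant cohomology of an elliptic homogeneous affine Springer fiber so that the rational Cherednik algebra acts on the associated graded, with the irreducible spherical module as the monodromy-invariant part. Their proof goes through the Hitchin fibration and Ng\^o's support theorem. We give a short proof that uses neither. The filtration is obtained as the monodromy filtration of one central element of the group algebra of the affine Weyl group. The Frobenius algebra structure and the dimension formula are recovered as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cherednik algebras and affine Springer fibers}
The rational Cherednik algebra $\Hrat$ of a Weyl group \cite{EG} has a polynomial representation, whose simple quotient is denoted $\Ltriv$. Varagnolo and Vasserot \cite{VV} proved that $\Ltriv$ is finite-dimensional precisely when $\nu$ is a positive elliptic slope. They worked with the $K$-theory of affine Springer fibers and reached the rational algebra by algebraic means.

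Oblomkov and Yun \cite{OY} then found a cohomological construction in which the grading of $\Ltriv$ is visible. They identify a finite quotient of the affine Springer fiber with a Hitchin fiber over a weighted projective line, and import the perverse filtration from the Hitchin fibration. Global Springer theory \cite{YGS,YLD} and a form of Ng\^o's support theorem \cite{Ngo} show that the generators move this filtration by the right amounts. Irreducibility is deduced from Verdier duality on the Hitchin moduli stack. Yun \cite{YPerv} has recently constructed perverse filtrations on the pure part of the cohomology of more general affine Springer fibers, again from the Hitchin fibration and the support theorem.

In this paper we prove the theorem of Oblomkov and Yun without Hitchin moduli stacks or perverse sheaves.

\subsection{Main results}
Varieties are over $\CC$, and cohomology has rational coefficients. Let $G$ be an almost simple, simply-connected group of rank $r$, with Lie algebra $\frg$, maximal torus and Borel subgroup $T\subset B$, roots $\Phi$, Weyl group $W$ and cocharacter lattice $X_*$. Put $\fra=X_*\otimes\QQ$ and $F=\CC((t))$. Other isogeny classes are covered by Remark \ref{r:isogeny}.

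\subsubsection{Homogeneous affine Springer fibers}
Fix an elliptic slope $\nu=d/m>0$ in lowest terms. This means that $m$ is the order of a regular element of $W$ without nonzero fixed vectors in $\fra$. Let $\frc=\frg/\!/G$, with homogeneous coordinates of degrees $d_1,\dots,d_r$. Let $\crs$ be the variety of regular semisimple points of $\frc(F)$ with coordinates $c_it^{\nu d_i}$, $c_i\in\CC$. For $a\in\crs$, let $\gamma\in\frg[t]$ be its image under the Kostant section.

Let $\bI\subset G(F)$ be the Iwahori subgroup attached to $B$, with Lie algebra $\fri$, and let $\Fl=G(F)/\bI$. The affine Springer fiber
\[
\Sp_a=\{g\bI\in\Fl:\Ad(g^{-1})\gamma\in\fri\}
\]
is projective \cite{KL}, of dimension $N=\frac12(\nu|\Phi|-r)$ \cite{Be}.

\subsubsection{Cohomology and its symmetries}
The torus $\Gm$ acts on $\Sp_a$ by $s\cdot g(t)=\Ad(s^{d\rho^\vee})g(s^mt)$. Write $\upH^*_{\Gm}(\mathrm{pt})=\QQ[\ep]$, where $\ep$ is the class of the character $s^m$, and put $\upH_{\ep=1}(-)=\upH^*_{\Gm}(-)/(\ep-1)$. Let $S_a$ be the finite group of $\Gm$-fixed elements of the centralizer $G_\gamma(F)$, and let $B_a=\pi_1(\crs,a)$. The group $S_a\rtimes B_a$ acts on the cohomology of $\Sp_a$, with $B_a$ acting by monodromy. We set
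\[
M=\upH_{\ep=1}(\Sp_a),\qquad V=M^{S_a},\qquad A=M^{S_a\rtimes B_a}.
\]

\subsubsection{Cherednik algebras}
Let $R=\Sym(\fra^*)$, and let $R_{\le i}$ be the polynomials of degree at most $i$. The group $\Wa=X_*\rtimes W$ acts on $R$. The element $\tau_\lambda$ attached to $\lambda\in X_*$ sends $\xi\in\fra^*$ to $\xi+\pair{\xi,\lambda}$. We regard the affine simple roots $\alpha_0,\dots,\alpha_r$ as affine functions on $\fra$.

The graded Cherednik algebra $\Hgr$ is generated by $R$ and $\QQ[\Wa]$, subject to
\begin{equation}\label{eq:gr}
s_i\xi-\tw{s_i}{\xi}\,s_i=\nu\pair{\xi,\alpha_i^\vee}\qquad(\xi\in\fra^*,\ 0\le i\le r).
\end{equation}
The rational Cherednik algebra $\Hrat$ is generated by $R$, $\Sym(\fra)$ and $\QQ[W]$, with $W$ acting on $\fra^*$ and $\fra$ in the usual way, subject to
\begin{equation}\label{eq:rat}
[\eta,\xi]=\pair{\xi,\eta}-\nu\sum_{\alpha\in\Phi^+}\pair{\xi,\alpha^\vee}\pair{\alpha,\eta}s_\alpha\qquad(\xi\in\fra^*,\ \eta\in\fra).
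\end{equation}
It is graded by $\deg\fra^*=1$, $\deg W=0$ and $\deg\fra=-1$. These are the algebras of \cite{OY} at $\ep=1$, except that \eqref{eq:gr} is printed there with $-\nu$. The two signs give isomorphic algebras, and ours is the one satisfied by the operators constructed below.

\begin{theorem}\label{th:gr}
\begin{enumerate}
\item Chern classes and the affine Springer action make $M$ an $\Hgr$-module, and this structure commutes with $S_a\rtimes B_a$.
\item The submodule $A$ equals $R\cdot1$, and is the image of $\upH_{\ep=1}(\Fl)$. It is irreducible.
\item The lattice $X_*$ acts unipotently on $V$.
\end{enumerate}
\end{theorem}

By (3), the Springer action of the central element
\[
z=\sum_{\alpha\in\Phi}(\tau_{\alpha^\vee}-1)\in\QQ[\Wa]
\]
on $V$ is nilpotent. Let $P$ be its monodromy filtration centered at $N$. This is the unique finite increasing filtration such that $zP_{\le i}\subset P_{\le i-2}$ and $z^k:\Gr^P_{N+k}\to\Gr^P_{N-k}$ is bijective for all $k\geq0$ \cite[1.6.1]{WeilII}. We filter each $\upH^j_{\Gm}(\Sp_a)^{S_a}$ by the preimages of the $P_{\le i}V$.

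\begin{theorem}\label{th:rat}
The filtration $P$ is stable under $B_a$, and it has the following properties.
\begin{enumerate}
\item The $\Hgr$-action induces a graded action of $\Hrat$ on $\Gr^P_*V$ commuting with $B_a$. It lifts to a bigraded action over $\QQ[\ep]$ on $\Gr^P_*\upH^*_{\Gm}(\Sp_a)^{S_a}$.
\item On $A$, the filtration $P$ is the Chern filtration: $P_{\le i}A=R_{\le i}\cdot1$. The module $\Gr^P_*A$ is isomorphic to $\Ltriv$, and the cup product makes it a Frobenius algebra.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{OY} (Theorems 1.2.7 and 8.2.3; we use the numbering of the 2014 arXiv version). The dimension formula of \cite{OY} is Corollary \ref{c:dim}.

Our definition of the filtration differs from theirs, but the filtration is the same. We deduce this in \S\ref{ss:compare} from a uniqueness statement and the known properties of their filtration. We do not reprove those properties of the Hitchin fibration, and the two theorems above do not depend on them or on any other result of \cite{OY}. The quasi-split case, which is a conjecture in \cite{OY}, is not treated.

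\subsection{The method and its sources}
The proof has three steps.

First, a finite-dimensional $\Hgr$-module on which $X_*$ is unipotent is automatically an $\Hrat$-module, by linear algebra. The passage between the two algebras goes back to Cherednik; see \cite[Proposition 7.1]{BEG}, \cite{Et} and \cite{VV}. We carry it out with a lift of the Euler element. Such a lift appears in \cite[\S8.5]{OY}, where it serves to compare two filtrations on $A$.

Second, $X_*$ is unipotent on $V$. This is a case of a theorem of Yun \cite{YSph}, proved there by moving the point of a Hecke modification inside a Hitchin moduli stack. We keep the idea of moving the point, but do so in Gaitsgory's family of flag varieties \cite{Ga}. For homogeneous $\gamma$ the required homotopy can then be written down explicitly.

Third, $A$ is an explicit quotient of $R$. Here we follow the argument of \cite[\S5.5]{OY}. We prove that this quotient is irreducible by walking along galleries of alcoves, an instance of the method of intertwiners \cite{Ch}. Much more general irreducibility theorems for $\Hgr$ have been proved with perverse sheaves \cite{LY,Liu}; we do not need them.

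Apart from standard topology and Lie theory, the geometric inputs are the Hessenberg paving \cite{GKM} and Deligne's theorems on the monodromy of smooth projective families \cite{Hodge}.

\subsection{Organization of the paper}
The Algebra part (\S\ref{s:alg}) contains the first step and the gallery argument. The Geometry part (\S\ref{s:geom}) computes the ring $A$. The Representations part constructs the action and proves unipotence (\S\ref{s:gr}), derives Theorem \ref{th:rat} (\S\ref{s:rat}), and ends with an example.

\part{Algebra}

\section{Graded and rational Cherednik algebras}\label{s:alg}
In this section we prove two algebraic statements, Propositions \ref{p:filt} and \ref{p:irr}.

\subsection{Commutation relations}
The affine root $\beta=\alpha+n$ has root space $t^n\frg_\alpha$, and we put $\pair{\xi,\beta^\vee}=\pair{\xi,\alpha^\vee}$. We write $\beta>0$ if $\beta$ is positive on the fundamental alcove $\Delta$.

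\begin{lemma}\label{l:comm}
For $w\in W$ we have $w\xi-\tw{w}{\xi}\,w\in\QQ[W]$ in $\Hgr$. For $\lambda\in X_*$, the commutator $[\tau_\lambda,\xi]$ lies in $\QQ[\Wa]$, and its image in $\QQ[W]$ is the right side of \eqref{eq:rat} with $\eta=\lambda$.
\end{lemma}
\begin{proof}
Induction on the length of $w\in\Wa$, starting from \eqref{eq:gr}, gives
\[
w\xi-\tw{w}{\xi}\,w=\nu\sum_{\beta>0,\ w\beta<0}\pair{\xi,\beta^\vee}\,ws_\beta .
\]
This proves the first claim. For $w=\tau_\lambda$, a root $\alpha\in\Phi$ is the linear part of exactly $\max(0,-\pair{\alpha,\lambda})$ of the $\beta$ in the sum. The second claim follows.
\end{proof}

Let $\BB=\sum_{\alpha\in\Phi}\alpha^2\in R$, and let $\BB^\vee\in\Sym^2(\fra)$ be the dual form. For dual bases $\xi_k$ of $\fra^*$ and $\eta_k$ of $\fra$, put
\[
\ee=\tfrac12\BB,\qquad \hh=\tfrac12\sum_k(\xi_k\eta_k+\eta_k\xi_k),\qquad \ff=-\tfrac12\BB^\vee .
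\]
These elements form an $\mathfrak{sl}_2$-triple in $\Hrat$, and $[\hh,b]=ib$ for $b$ of degree $i$ (see \cite{BEG}).

\subsection{Modules on which the lattice is unipotent}

\begin{prop}\label{p:filt}
Let $U$ be a finite-dimensional $\Hgr$-module on which $X_*$ acts unipotently. Let $P$ be the monodromy filtration of $z$ on $U$, centered at $N$.
\begin{enumerate}
\item The operators $\xi\in\fra^*$, $w\in W$ and $\tau_\lambda-1$ send $P_{\le i}$ to $P_{\le i+1}$, $P_{\le i}$ and $P_{\le i-1}$ respectively. The induced operators define a graded action of $\Hrat$ on $\Gr^P_*U$, in which $\hh$ acts on $\Gr^P_i$ by $i-N$. Homomorphisms between such modules are strictly compatible with $P$.
\item If $U$ is irreducible, then so is $\Gr^P_*U$.
\item If $U$ is generated by a $\Wa$-fixed vector $v$, then $P_{\le i}U=R_{\le i}v$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E\subset\mathrm{End}(U)$ be the image of $\Hgr$. The map $\lambda\mapsto\log\tau_\lambda$ extends to a linear map $\fra\to E$, and we denote the image of $\eta$ again by $\eta$. These operators commute, are nilpotent, and are permuted by $W$ in the usual way. Let $F_iE$ be the span of the products
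\[
\xi_1\cdots\xi_k\;w\;\eta_1\cdots\eta_l\qquad(\xi_j\in\fra^*,\ w\in W,\ \eta_j\in\fra,\ k-l\le i).
\]
Then $F_iE=0$ for $i\ll0$ and $F_iE=E$ for $i\gg0$.

By Lemma \ref{l:comm} and the series for the logarithm, $[\eta,\xi]$ equals the right side of \eqref{eq:rat} plus a combination of products $w\eta_1\cdots\eta_l$ with $l\ge1$. Moving the factors $\xi$ to the left therefore shows that $F_iE\cdot F_jE\subset F_{i+j}E$. The same lemma shows that the defining relations of $\Hrat$ hold in $\Gr^F_*E$. We obtain a graded surjection $\Hrat\to\Gr^F_*E$.

Let $h=\frac12\sum_k(\xi_k\eta_k+\eta_k\xi_k)\in F_0E$. It lifts the image of $\hh$, so $\mathrm{ad}\,h$ acts on $\Gr^F_iE$ by the scalar $i$. Hence the generalized eigenspaces $E_i$ of the derivation $\mathrm{ad}\,h$ form an algebra grading of $E$, with $F_iE=\bigoplus_{k\le i}E_k$. This identifies $E$ with $\Gr^F_*E$ and gives a surjection
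\[
\Hrat\longrightarrow E .
\]
It sends $\hh$ to $h$, because $h\in E_0$. So $U$ is an $\Hrat$-module, with the same submodules as before.

By $\mathfrak{sl}_2$-theory, $h$ is diagonalizable with integer eigenvalues. Let $U_i$ be its eigenspace for $i-N$, and put $P'_{\le i}=\bigoplus_{k\le i}U_k$. Then $F_jE\cdot P'_{\le i}\subset P'_{\le i+j}$, and the $\Hrat$-module $\Gr^{P'}_*U$ is isomorphic to $U$. Since $\tau_\lambda-1\equiv\log\tau_\lambda$ modulo $F_{-2}E$, statements (1) and (2) hold for $P'$.

In $E$ we have $z\equiv\frac12\sum_{\alpha\in\Phi}(\alpha^\vee)^2$ modulo $F_{-3}E$. The sum is a nonzero $W$-invariant element of $\Sym^2(\fra)$, hence a nonzero multiple of $\BB^\vee$. Thus $z$ lowers $P'$ by two and induces a nonzero multiple of $\ff$. By $\mathfrak{sl}_2$-theory again, $P'$ is the monodromy filtration $P$.

In (3), we have $\eta v=0$. Taking the trace in \eqref{eq:rat} gives $hv=\frac12\sum_k[\eta_k,\xi_k]v=\frac12(r-\nu|\Phi|)v$, so $v\in U_0$. Hence $U_i=E_iv$, and $P_{\le i}U=F_iE\cdot v=R_{\le i}v$.
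\end{proof}

\subsection{A quotient of the polynomial representation}\label{ss:ideal}
For an affine root $\beta$ and $f\in R$, put $\partial_\beta f=(f-\tw{s_\beta}{f})/\beta$. The polynomial representation of $\Hgr$ is the module generated by a $\Wa$-fixed vector $1$. On it, \eqref{eq:gr} gives
\begin{equation}\label{eq:pol}
(s_i-1)f=(\nu-\alpha_i)\,\partial_{\alpha_i}f\qquad(f\in R).
\end{equation}

Let $p=\nu\rho^\vee\in\fra$, and let $W_\nu\subset\Wa$ be its stabilizer. Let $\frq\subset R$ be the ideal generated by the $W_\nu$-invariant polynomials vanishing at $p$, so that $R/\frq$ is the coinvariant algebra of $W_\nu$. By \cite{BGG}, $f$ lies in $\frq$ if and only if $(\partial_{\beta_1}\cdots\partial_{\beta_k}f)(p)=0$ for all $k\ge0$ and all simple roots $\beta_j$ of $W_\nu$. For $w\in\Wa$ define
\[
\eu_w=\prod_{\beta(p)=\nu,\ w^{-1}\beta<0}(\beta-\nu),\qquad
J_w=\{f\in R:\ \eu_w\cdot\tw{w}{f}\in\frq\},\qquad J=\bigcap_wJ_w .
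\]
The ideal $J_w$ depends only on the coset $W_\nu w$, and $R/J_w$ is supported at the point $w^{-1}p$.

\begin{prop}\label{p:irr}
Suppose that $J_w=R$ for all but finitely many $w$. If $J'\supset J$ is a proper ideal of $R$ stable under the operators \eqref{eq:pol}, then $J'=J$.
\end{prop}
\begin{proof}
Let $K_w$ be the ideal generated by $\tw{w}{J'}$ in the local ring $R_p$. Multiplying \eqref{eq:pol} by $\alpha_i$ shows that $(\alpha_i-\nu)\,\tw{s_i}{J'}\subset J'$. Hence
\begin{equation}\label{eq:wall}
(w\alpha_i-\nu)\,K_{ws_i}\subset K_w .
\end{equation}
Here $w\alpha_i$ is positive on $w\Delta$ and negative on the adjacent alcove $ws_i\Delta$.

Choose $v\in\Wa$ with $p$ in the closure of $v\Delta$, and apply \eqref{eq:wall} along a minimal gallery from $w\Delta$ to $v\Delta$. Each root $\beta$ that occurs is negative on $v\Delta$. So $\beta(p)\le0<\nu$, and $\beta-\nu$ is a unit of $R_p$. Along the reverse gallery, the factors that are not units are exactly those of $\eu_w$. Therefore
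\begin{equation}\label{eq:gallery}
K_v\subset K_w\qquad\text{and}\qquad \eu_w\,K_w\subset K_v\qquad\text{for all }w .
\end{equation}

Since $J'$ is proper and contains $J$, it vanishes at some point $w^{-1}p$. Then $K_w$ is proper, and so is $K_v$. The simple roots of $W_\nu$ are the roots $\beta=v\alpha_i$ that vanish at $p$. For these, $\nu-\beta$ is a unit of $R_p$, so \eqref{eq:pol} and the Leibniz rule give $\partial_\beta K_v\subset K_v$. The criterion for membership in $\frq$ now gives $K_v\cap R\subset\frq$. By \eqref{eq:gallery}, $\eu_w\cdot\tw{w}{f}\in\frq$ for all $f\in J'$ and all $w$. Thus $J'\subset J$.
\end{proof}

\part{Geometry}

\section{Homogeneous affine Springer fibers}\label{s:geom}
In this section we describe the centralizer of $\gamma$ and identify $A$ with $R/J$.

\subsection{The centralizer}\label{ss:cent}
Let $\frg(F)_c$ be the subspace on which $\Gm$ has weight $mc$. The root space of $\beta$ lies in $\frg(F)_{\beta(p)}$, and $\gamma\in\frg(F)_\nu$. With $u=t^{1/m}$, this means that
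\[
\gamma=u^d\,\Ad(u^{-d\rho^\vee})\gamma(1).
\]
In particular $\gamma(x)$ is regular semisimple for every $x\in\CC^\times$.

For $\zeta\in\mu_m$ put $\theta_\zeta=\Ad(\zeta^{d\rho^\vee})$, and let $\theta$ be a generator of this cyclic group. The map $g\mapsto\Ad(u^{d\rho^\vee})g$ identifies $G(F)$ with the group of loops $k(u)$ satisfying $k(\zeta u)=\theta_\zeta k(u)$. It identifies $L=G(F)^{\Gm}$ with $G^\theta$, which is connected because $G$ is simply-connected \cite{St}. The Weyl group of $L$ is $W_\nu$.

Let $T'$ be the centralizer of $\gamma(1)$ in $G$. Then $\theta$ acts on the torus $T'$ through a regular element of order $m$ of its Weyl group. All such elements are conjugate \cite[Theorem 4.2]{Spr}, so $\theta$ fixes no nonzero cocharacter of $T'$. It follows that
\[
G_\gamma(F)\cong T'(\CC((u)))^{\mu_m}=T'^{\,\theta}\times\exp\big(u\,\frt'[[u]]\big)^{\mu_m},
\]
where $\frt'=\mathrm{Lie}\,T'$. The first factor is $S_a$. It is the stabilizer of $\gamma$ in $L$, and its order does not depend on $a$. The second factor is connected. Hence
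\begin{equation}\label{eq:triv}
G_\gamma(F)\text{ acts trivially on }\upH^*(\Sp_a)^{S_a}.
\end{equation}

\begin{remark}\label{r:isogeny}
For a quotient $G/Z$ by a central subgroup, \cite{OY} takes invariants under $(T'/Z)^\theta$. Since $1-\theta$ is surjective on $T'$, this group is an extension of $Z$ by the image of $S_a$. It permutes the $|Z|$ components of the affine flag variety transitively, and the stabilizer of a component is the image of $S_a$. So the invariant cohomology is the same as for $G$.
\end{remark}

\subsection{Hessenberg varieties}
The fixed locus of $\Gm$ in $\Fl$ is the disjoint union of the orbits $\mathcal B_w=Lw\bI/\bI$, for $w\in W_\nu\backslash\Wa$. Each of them is a flag variety of $L$. The intersection $\Hess_w=\mathcal B_w\cap\Sp_a$ is the zero locus of the section defined by $\gamma$ of the homogeneous vector bundle with fiber
\begin{equation}\label{eq:bundle}
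\frg(F)_\nu\big/\big(\frg(F)_\nu\cap\Ad(w)\fri\big).
\end{equation}

We use the following theorem of Goresky, Kottwitz and MacPherson \cite{GKM}. For every regular semisimple $\gamma\in\frg(F)_\nu$ this section is transverse to the zero section, and the affine Springer fiber is paved by iterated affine space bundles over the smooth projective varieties $\Hess_w$. Consequently $\upH^*(\Sp_a)$ is pure, and $\upH^*_{\Gm}(\Sp_a)$ is free over $\QQ[\ep]$. The paving exists in families, so these groups form local systems on $\crs$. The localization theorem gives an isomorphism of rings, compatible with $S_a\rtimes B_a$,
\begin{equation}\label{eq:loc}
M=\prod_{w\in W_\nu\backslash\Wa}\upH^*(\Hess_w).
\end{equation}
Only finitely many factors are nonzero, since $\Sp_a$ is projective.

A character $\xi$ of $T$ defines a line bundle on $\Fl$. It is equivariant for a double cover of $\Gm$, which suffices for rational cohomology. We denote its equivariant Chern class by $\xi$, and we let an affine function $\xi+n$ stand for $\xi+n\ep$. This defines a ring homomorphism $R\to M$.

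Borel's theorem identifies $\upH^*(\mathcal B_w)$ with $R/\frq$, a character of $T$ corresponding to the affine function with that linear part which vanishes at $p$. On $\mathcal B_w$, the line bundle of $\xi$ is the homogeneous bundle of the linear part of $\tw{w}{\xi}$, and $\Gm$ acts on its fibers with weight $m\,(\tw{w}{\xi})(p)$. So $f\in R$ restricts to $\tw{w}{f}\in R/\frq$. The Euler class of \eqref{eq:bundle} is $\eu_w$.

\begin{prop}\label{p:inv}
The map $R\to M$ has image $A$ and kernel $J$. Moreover $A\cong\prod_{w\in W_\nu\backslash\Wa}R/J_w$, and $J_w=R$ for all but finitely many $w$.
\end{prop}
\begin{proof}
Let $\Sigma\subset\frg(F)_\nu$ be the image of $\crs$ under the Kostant section. The tangent space of the Kostant slice is complementary to $[\frg(F),\gamma]$ \cite{Ko}. Taking the part of weight $\nu$, we see that the action map $L\times\Sigma\to\frg(F)_\nu$ is \'etale. Its nonempty fibers all have $|S_a|$ points, so it is a finite covering of an open subset $\Omega$.

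A loop in $\Omega$ based at $\gamma$ lifts to a pair consisting of a loop in $\Sigma$ and a path in $L$ from $1$ to an element of $S_a$. Since $L$ is connected, every element of $S_a$ occurs. Hence $\pi_1(\Omega,\gamma)$ and $S_a\rtimes B_a$ have the same invariants in $\upH^*(\Hess_w)$.

The varieties $\Hess_w$ form a smooth projective family over $\Omega$. Its total space is open in a vector bundle over $\mathcal B_w$. Deligne's theorem of the fixed part \cite[4.1.1]{Hodge} says that the cohomology of any smooth variety containing the total space as an open subset surjects onto the monodromy invariants. So the invariants are the image of $\upH^*(\mathcal B_w)=R/\frq$.

The monodromy is semisimple \cite[4.2.6]{Hodge}, so the Poincar\'e pairing is nondegenerate on the invariants. Thus $f\in R/\frq$ vanishes on $\Hess_w$ if and only if
\[
\int_{\Hess_w}fg=\int_{\mathcal B_w}\eu_w\,fg=0\qquad\text{for all }g\in R/\frq,
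\]
that is, if and only if $\eu_wf=0$. By \eqref{eq:loc}, $A=\prod_wR/J_w$, with finitely many nonzero factors. The factors are supported at distinct points $w^{-1}p$, so the Chinese remainder theorem finishes the proof.
\end{proof}

\part{Representations}

\section{Geometric modules of the graded Cherednik algebra}\label{s:gr}
In this section we prove Theorem \ref{th:gr}. The action of $\Wa$ is due to Lusztig \cite{Lu}. We construct it by correspondences, in the manner of \cite{CG} and \cite{YGS}, because in this form it can be deformed.

\subsection{Traces}
Let $q:Y\to X$ be a proper representable map of varieties or quotient stacks. A \emph{trace} for $q$ is a morphism $\tr:Rq_*\QQ\to\QQ$ in the derived category of $X$. It induces a map $\upH^*(Y)\to\upH^*(X)$. Traces can be pulled back along any map $X'\to X$, by proper base change. They can also be composed, and pushed forward along proper maps over $X$.

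At a point of $X$ with finite fiber, a trace is a function on that fiber, whose values we call \emph{weights}. Weights are preserved by pullback, multiplied by composition, and summed by pushforward.

If $X$ is smooth of dimension $n$, adjunction identifies traces with Borel--Moore classes of degree $2n$ on $Y$. If also $\dim Y\le n$, a trace is therefore a linear combination of the $n$-dimensional components of $Y$. Over an open set where $q$ is a covering, the fundamental class of $Y$ has all weights equal to one.

\subsection{The action of $\Hgr$}
Let $\bK=(\bI\rtimes\Gm^{\mathrm{rot}})\times\Gm^{\mathrm{dil}}$, where the two tori rescale $t$ and $\frg(F)$ respectively. For a finite union $Y\subset\Fl$ of Schubert varieties, put
\[
\widetilde Y=\{(\delta,g\bI)\in\fri\times Y:\Ad(g^{-1})\delta\in\fri\}.
\]
This condition and the action of $\bK$ on $Y$ involve only jets of some finite order. Here and below we pass to jets of sufficiently high order without changing notation. Raising the order only pulls back the traces.

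Over the Schubert cell of $w$, the space $\widetilde Y$ is a vector bundle whose fiber has codimension $\ell(w)$ in $\fri$. So this piece is irreducible of dimension $\dim\fri$. If $\delta(0)$ is regular semisimple, then $\delta$ is $\bI$-conjugate into $\frt[[t]]$, where $\frt=\mathrm{Lie}\,T$, and each piece has exactly one point over $\delta$. Fix a regular element $\delta_0\in\frt$. The points over $\delta_0$ are the $w\bI\in Y$, and we conclude:

\begin{lemma}\label{l:rigid}
For any rational numbers $n_w$ indexed by the points $w\bI\in Y$, there is a unique trace for $[\widetilde Y/\bK]\to[\fri/\bK]$ whose weights over $\delta_0$ are the $n_w$. The same holds with $\bI$ in place of $\bK$.
\end{lemma}

\begin{cons}\label{c:act}
Let $b=\sum n_ww\in\QQ[\Wa]$, and choose $Y$ containing its support. The torus $\Gm$ fixes $\gamma$ when it acts through $(s^{d\rho^\vee},s^m,s^{-d})$. So $g\bI\mapsto\Ad(g^{-1})\gamma$ defines a map $[\Sp_a/\Gm]\to[\fri/\bK]$. The pullback of $\widetilde Y$ along this map is
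\[
C_Y=\{(g\bI,g'\bI)\in\Sp_a\times\Sp_a:\ g^{-1}g'\bI\in Y\},
\]
and the trace of Lemma \ref{l:rigid} pulls back to a trace for $\pr_1$. We define
\[
b\cdot\phi=\tr(\pr_2^*\phi)\qquad(\phi\in\upH^*_{\Gm}(\Sp_a)).
\]
This does not depend on $Y$. The same formula defines compatible operators on ordinary cohomology.
\end{cons}

\begin{proof}[Proof of Theorem \ref{th:gr}(1) and (2)]
Let $b_1,b_2$ be supported in $Y_1,Y_2$. Pull back the trace of $b_2$ along $(\delta,g\bI)\mapsto\Ad(g^{-1})\delta$ to $\widetilde Y_1$, compose it with the trace of $b_1$, and push forward by forgetting the intermediate flag. The resulting trace defines the operator $\phi\mapsto b_1(b_2\phi)$. Its weights over $\delta_0$ are the coefficients of $b_1b_2$. By Lemma \ref{l:rigid}, we have an action of $\Wa$. The construction is invariant under $S_a$ and works in families over $\crs$, so the action commutes with $S_a\rtimes B_a$.

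We check \eqref{eq:gr}. Let $\bP_i$ be the minimal parahoric subgroup of $s_i$, and take $Y=\bP_i/\bI$. Consider the $\PP^1$-bundle $\pr_1:\Sp_a\times_{G(F)/\bP_i}\Fl\to\Sp_a$, with its diagonal section $D$. Inside it, $C_Y$ is the zero locus of the section $\Ad(g'^{-1})\gamma\in\mathrm{Lie}\,\bP_i/\fri$ of a line bundle with class $\pr_2^*(-\alpha_i-\nu\ep)$. Let $j_*$ be the Gysin map of $C_Y$ defined by this section. Over $\delta_0$ the universal section has two simple zeros, so
\[
(1+s_i)\phi=\pr_{1*}\,j_*\,\pr_2^*\phi .
\]
This is the usual Springer operator. The line bundle has degree two on the fibers, so $s_i\cdot1=1$. On the $\PP^1$-bundle we have
\[
\pr_2^*\xi-\pr_1^*(\tw{s_i}{\xi})=-\pair{\xi,\alpha_i^\vee}\,[D],
\]
because both sides have the same degree on the fibers and the same restriction to $D$. The restriction of $j_*\pr_2^*\phi$ to $D$ is $(-\alpha_i-\nu\ep)\phi$. Therefore
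\[
(1+s_i)\,\xi-\tw{s_i}{\xi}\,(1+s_i)=\pair{\xi,\alpha_i^\vee}(\alpha_i+\nu\ep).
\]
Subtracting $\xi-\tw{s_i}{\xi}=\pair{\xi,\alpha_i^\vee}\alpha_i$ and setting $\ep=1$ gives \eqref{eq:gr}. This proves (1).

By Proposition \ref{p:inv}, $A=R\cdot1=R/J$. The image of $\upH_{\ep=1}(\Fl)$ contains $R\cdot1$ and consists of invariants, so it equals $A$. Since $1$ is fixed by $\Wa$, the action on $A$ is given by \eqref{eq:pol}. Irreducibility is Proposition \ref{p:irr}.
\end{proof}

\subsection{The action of the lattice}

\begin{prop}\label{p:center}
For $\lambda\in X_*$, the element $z_\lambda=\sum_{\mu\in W\lambda}\tau_\mu$ acts on the ordinary cohomology $\upH^*(\Sp_a)^{S_a}$ by the scalar $|W\lambda|$.
\end{prop}
\begin{proof}
We move the Hecke modification from $t=0$ to a point $t=x$, where $\gamma$ is regular semisimple.

\smallskip\noindent\emph{Step 1: a family of traces.}
For $x\in\Aone$, let $\mathcal O_x$ be the completion of $\CC[t]$ with respect to $t(t-x)$, and let $F_x=\mathcal O_x[1/t(t-x)]$. Put $\bI_x=\{g\in G(\mathcal O_x):g(0)\in B\}$, with Lie algebra $\fri_x$. As $x$ varies, the $\bI_x$ form a smooth group scheme $\mathcal I$ over $\Aone$, and the $\fri_x$ form a vector bundle $\mathfrak I$. The quotients $\Fl_x=G(F_x)/\bI_x$ form an ind-projective family $\mathcal F$ \cite{Ga}. We have $\Fl_0=\Fl$. For $x\ne0$ we have $\Fl_x=\Fl\times\Gr_G$, with the first factor at $t=0$ and the affine Grassmannian at $t=x$.

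Let $\mathcal Y\subset\mathcal F$ be the closure of the union of the orbits $\bI_x(t-x)^\lambda$ for $x\neq0$. It is $\mathcal I$-stable and projective over $\Aone$. As before we work with jets, now modulo a high power of $t(t-x)$.

Let $\mathfrak I^\circ\subset\mathfrak I$ be the open set of $(x,\delta)$ with $\delta(x)$ regular semisimple. For such a point, choose $g\in\bI_x$ such that the expansion of $\Ad(g^{-1})\delta$ at $t=x$ lies in $\frt[[t-x]]$. The $|W\lambda|$ points
\[
g\,(t-x)^\mu\,\bI_x\in\mathcal Y_x\qquad(\mu\in W\lambda)
\]
form a set that is independent of $g$. Locally on $\mathfrak I^\circ$ we may choose $g$ holomorphically. This is clear for $x\ne0$. Near $x=0$ it holds because conjugation $\bI_x\times\frt(\mathcal O_x)\to\fri_x$ is a submersion wherever the roots take invertible values. So these points form an $\mathcal I$-stable covering of $\mathfrak I^\circ$ of degree $|W\lambda|$.

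Let $Z\subset\mathfrak I\times_{\Aone}\mathcal Y$ be the closure of this covering. Every point $(x,\delta,g'\bI_x)$ of $Z$ satisfies the closed condition $\Ad(g'^{-1})\delta\in\fri_x$. The fundamental class of $Z$ is a trace for $[Z/\mathcal I]\to[\mathfrak I/\mathcal I]$. Restrict it to $x=0$ and push it forward to $\widetilde Y$, where $Y=\mathcal Y_0$. Its weights over $\delta_0$ are one at the points $t^\mu\bI$, $\mu\in W\lambda$, and zero elsewhere. By Lemma \ref{l:rigid}, it is the trace of $z_\lambda$.

\smallskip\noindent\emph{Step 2: pullback to the Springer fiber.}
Let $\mathcal S\subset\mathcal F$ be the locus where $\Ad(g^{-1})\gamma\in\fri_x$. It maps to $[\mathfrak I/\mathcal I]$, and $\mathcal S_0=\Sp_a$. Because $\gamma$ is a polynomial, $\mathcal S$ contains the constant family $\Sp_a\times\Aone$, which consists of the points that are trivial at $t=x$ when $x\neq0$. Pull $Z$ back to this constant family. We obtain a proper map $Z'\to\Sp_a\times\Aone$ with a trace, and a second projection $\pr_2:Z'\to\mathcal S$.

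At $x=0$ these data define the operator $z_\lambda$. For $x\ne0$, choose $k_x\in G(\CC[[t-x]])$ with $\Ad(k_x^{-1})\gamma\in\frt[[t-x]]$, and put $o_\mu=k_x(t-x)^\mu\in\Gr_G$. Then $Z'_x$ is a disjoint union of copies of $\Sp_a$ indexed by $\mu\in W\lambda$. The trace is the sum over the copies, and $\pr_2$ sends the point $b$ of the copy $\mu$ to $(b,o_\mu)$.

\smallskip\noindent\emph{Step 3: a retraction.}
Make the base change $x=y^m$, and identify $T$ with $T'$ by conjugation. In the notation of \S\ref{ss:cent}, put
\[
q_\mu(y)=\Ad(u^{-d\rho^\vee})\prod_{\zeta\in\mu_m}\theta_\zeta^{-1}\big((\zeta u-y)^\mu\big).
\]
This expression is invariant under $u\mapsto\zeta u$. So it lies in $G(\CC[y][t,1/t(t-y^m)])$. It commutes with $\gamma$, and hence is an automorphism of $\mathcal S$ over the $y$-line.

For $y\ne0$, take the branch of $u$ with $u=y$ at $t=x$, and use $u^{-d\rho^\vee}$ to define $k_x$. Only the factor with $\zeta=1$ has a zero or pole there, so $q_\mu(y)$ sends the base point of $\Gr_G$ to $o_\mu$. On the factor $\Fl$ it acts through its expansion $\hat q_\mu(y)\in G_\gamma(F)$ at $t=0$.

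Let $X_\mu=q_\mu\cdot(\Sp_a\times\Aone)$, a closed subset of $\mathcal S$. Its fiber is $\Sp_a\times\{o_\mu\}$ for $y\ne0$, and $\Sp_a$ for $y=0$. So $X=\bigcup_{\mu\in W\lambda}X_\mu$ contains $\pr_2(Z')$, and two distinct $X_\mu$ meet only in their common fiber at $y=0$. The formula
\[
\varrho\big(q_\mu(y)\,b\big)=q_\mu(0)\,b\qquad(b\in\Sp_a)
\]
therefore defines a continuous map $\varrho:X\to\Sp_a$, which is the identity at $y=0$.

Let $\phi\in\upH^*(\Sp_a)^{S_a}$, and consider the class $\tr(\pr_2^*\varrho^*\phi)\in\upH^*(\Sp_a\times\Aone)$. Its restriction to $y=0$ is $z_\lambda\phi$. Its restriction to $y=1$ is the sum over $\mu$ of the pullbacks of $\phi$ under
\[
b\longmapsto\varrho(b,o_\mu)=q_\mu(0)\,\hat q_\mu(1)^{-1}\,b .
\]
Each of these maps is the action of an element of $G_\gamma(F)$, so the sum is $|W\lambda|\phi$ by \eqref{eq:triv}. The two restrictions are equal.
\end{proof}

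\begin{proof}[Proof of Theorem \ref{th:gr}(3)]
The kernel of $\upH^j_{\Gm}(\Sp_a)\to\upH^j(\Sp_a)$ is $\ep\,\upH^{j-2}_{\Gm}(\Sp_a)$. By Proposition \ref{p:center} and induction on $j$, each $z_\lambda-|W\lambda|$ is nilpotent on $\upH^j_{\Gm}(\Sp_a)^{S_a}$, and hence on $V$. So every joint eigenvalue $\kappa:X_*\to\CC^\times$ of the lattice on $V\otimes\CC$ satisfies $z_\lambda(\kappa)=z_\lambda(1)$ for all $\lambda$. The $z_\lambda$ span $\CC[X_*]^W$, which separates $W$-orbits. Thus $\kappa=1$.
\end{proof}

\section{Geometric modules of the rational Cherednik algebra}\label{s:rat}
In this section we prove Theorem \ref{th:rat} and compare $P$ with the filtration of \cite{OY}.

\subsection{Proof of Theorem \ref{th:rat} at $\ep=1$}
By Theorem \ref{th:gr}, Proposition \ref{p:filt} applies to $V$ and to its submodule $A$. The group $B_a$ acts on $V$ by $\Hgr$-automorphisms. So it preserves $P$ and commutes with the graded $\Hrat$-action on $\Gr^P_*V$.

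The module $A$ is irreducible and is generated by the $\Wa$-fixed vector $1$. Hence $P_{\le i}A=R_{\le i}\cdot1$, and $\Gr^P_*A$ is irreducible. The class of $1$ is fixed by $W$ and killed by $\fra$, so $\Gr^P_*A\cong\Ltriv$.

The Chern filtration is multiplicative, so $\Gr^P_*A$ is a graded quotient ring of $R$. To see that it is Frobenius, we show that its socle is a line (compare \cite[Proposition 1.20]{BEG}). Let $y\in\Gr^P_iA$ be nonzero and killed by $\fra^*$. Then $\Gr^P_*A=\Hrat\,y=\Sym(\fra)\,\QQ[W]\,y$, so $i$ is the top degree. By $\mathfrak{sl}_2$-theory the top degree is $2N$, and $\dim\Gr^P_{2N}A=\dim\Gr^P_0A=1$. The product followed by projection to $\Gr^P_{2N}A$ is therefore a perfect pairing. \qed

Together with Proposition \ref{p:inv}, this gives the dimension formula.

\begin{cor}\label{c:dim}
We have $\dim\Ltriv=\sum_{w\in W_\nu\backslash\Wa}\dim\,(R/\frq)/\mathrm{Ann}(\eu_w)$.
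\end{cor}

\subsection{The bigraded action}
The bigraded rational Cherednik algebra of \cite[\S4.2]{OY} is generated by $\ep$, $\fra^*$, $\fra$, $W$ and an element $\Lambda$. Their bidegrees are $(2,0)$, $(2,1)$, $(0,-1)$, $(0,0)$ and $(2,2)$. The element $\ep$ is central, and the right side of \eqref{eq:rat} is multiplied by $\ep$. The element $\Lambda$ commutes with $\fra^*$ and $W$, and satisfies $[\eta,\Lambda]=-\BB(\eta,\cdot)$ and $2\ep\Lambda+\BB=0$. All relations are homogeneous, and they hold in $\Hrat$ with $\ep=1$ and $\Lambda=-\ee$.

Let $\Lambda$ act on cohomology by the Chern class of the determinant line bundle $\det(\Ad(g)\frg[[t]]:\frg[[t]])$. At the fixed point $t^\lambda w\bI$, $w\in W$, the torus $T\times\Gm^{\mathrm{rot}}$ acts on this line by the affine function $-\BB(\lambda,\cdot)-\frac12\BB(\lambda,\lambda)$. Since classes on $\Fl$ are determined at the fixed points of this torus, we obtain
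\[
2\ep\Lambda+\BB=\BB(p,p)\,\ep^2 .
\]
So $\Lambda$ raises $P$ by at most two, and induces $-\ee$ on $\Gr^P_*V$.

Put $H^j=\upH^j_{\Gm}(\Sp_a)^{S_a}$. By freeness over $\QQ[\ep]$, the map $H^j\to V$ is injective. By the definition of the filtration on $H^j$, so is $\Gr^P_iH^j\to\Gr^P_iV$. The generators thus act on $\bigoplus_{i,j}\Gr^P_iH^j$ with the stated bidegrees, and each relation holds there because it holds on $\Gr^P_*V$. The action commutes with $B_a$ for the same reason. Since $z$ preserves the parity of $j$, setting $\ep=1$ recovers $\Gr^P_*V$. On the $B_a$-invariants, the filtration is the $\ep$-saturation of the filtration by degree in the Chern classes, which is the Chern filtration of \cite[\S8.2]{OY}. This completes the proof of Theorem \ref{th:rat}. \qed

\subsection{Comparison with the perverse filtration}\label{ss:compare}

\begin{prop}\label{p:unique}
Let $Q$ be a finite increasing filtration of $V$. Suppose that $\xi$, $w$ and $\tau_\lambda-1$ shift $Q$ as in Proposition \ref{p:filt}(1), and that $\BB^k:\Gr^Q_{N-k}V\to\Gr^Q_{N+k}V$ is bijective for all $k\ge0$. Then $Q=P$.
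\end{prop}
\begin{proof}
In the notation of the proof of Proposition \ref{p:filt}, we have $F_jE\cdot Q_{\le i}\subset Q_{\le i+j}$. So $\Hrat$ acts on $\Gr^Q_*V$, and $h$ induces $\hh$. The diagonalizable operator $\deg-N-\hh$ commutes with $\ee$, $\hh$ and $\ff$. On each of its eigenspaces, the eigenvalues of $\hh$ are symmetric about $0$. By hypothesis the degrees are symmetric about $N$. So this operator is zero, and $h$ acts on $\Gr^Q_iV$ by $i-N$. This characterizes $P$.
\end{proof}

Let $Q$ be the filtration that \cite[\S8.3]{OY} obtains from the Hitchin fibration. The first hypothesis is proved in \cite[\S8.4]{OY}. The second is the relative hard Lefschetz theorem. Indeed, a relatively ample class is a nonzero multiple of $\Lambda$ plus an element of $\fra^*$, so it induces a nonzero multiple of $\BB$ as a map $\Gr^Q_i\to\Gr^Q_{i+2}$. Hence the perverse filtration of Oblomkov and Yun is the monodromy filtration of $z$.

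\section{An example}
Let $G=\mathrm{SL}_2$ and $\nu=3/2$, so that $N=1$ and $L=T$. Three alcoves contribute to \eqref{eq:loc}, and
\[
V=A=\QQ[\alpha]\big/\big((\alpha-\tfrac32)(\alpha^2-\tfrac14)\big).
\]
By \eqref{eq:pol}, the element $\tau_{\alpha^\vee}=s_1s_0$ sends $1,\alpha,\alpha^2$ to $1,\ \alpha-4,\ \alpha^2+4\alpha-14$. Thus $z$ kills $1$ and $\alpha$, and sends $\alpha^2$ to $-16$. Its monodromy filtration is the filtration by degree in $\alpha$, and $\Gr^P_*A=\QQ[\alpha]/(\alpha^3)$ is the three-dimensional module $\mathfrak L_{3/2}(\mathrm{triv})$.

\end{document}
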